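\documentclass[10pt,conference]{IEEEtran}
\usepackage{times,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rts}{R_{\rm TS}}
\newcommand{\Rjd}{R_{\rm JD}}

\title{On the Suboptimality of Joint Decoding for\\
Gaussian Computation and Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A receiver that needs only the sum of several codewords can decode all of
them. Lattice codes do better at high signal-to-noise ratio (SNR), and it has
been open whether anything does better at low SNR. Joint decoding is shown to
be strictly suboptimal, at every SNR, for computing the sum of $K\ge2$
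messages over a Gaussian multiple-access channel. Consequently, time-sharing
between joint decoding and lattice coding, the best known scheme since 2007,
does not achieve capacity wherever it uses joint decoding. With many users the
gain is about nine percent. For the symmetric Gaussian interference channel
with $K\ge3$ users and strong interference, the parameters for which joint
decoding achieves capacity are determined exactly, and they are only the
trivial ones. The scheme lowers the rate of the interfering codebook by letting
all encoders share one sparse dictionary.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Related Work}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In many networks a receiver has no use for the individual codewords that reach
it. A relay in a two-way exchange needs only the sum of two messages. A
receiver in an interference channel needs only to remove the total
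interference. The standard strategy is nevertheless to decode every codeword.
We call this \emph{joint decoding}.

The basic model is the computation of a sum over a Gaussian multiple-access
channel with $K$ users, each at SNR $P$. Write $C(x)=\frac12\log(1+x)$, with
natural logarithms throughout. Joint decoding achieves the rate $C(KP)/K$.
Lattice codes achieve $\frac12\log(1/K+P)$, as shown by Wilson, Narayanan,
Pfister and Sprintson \cite{Wilson} for $K=2$ and by Nazer and Gastpar
\cite{CF} in general. The lattice rate is the larger one at high SNR, but it is
not even positive for $P\le1-1/K$. Time-sharing between the two schemes was
proposed in \cite{Wilson}, where joint decoding was also shown to be optimal to
first order as $P\to0$. Later work treated unequal powers \cite{Nam,Zhu} and
general discrete inputs \cite{Lim}. To our knowledge, no rate above the
time-sharing curve has been found, and it has remained open whether joint
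decoding is exactly optimal when $P$ is small.

The same question arises for interference channels. With two users and strong
interference, joint decoding achieves capacity \cite{Sato,HK}. With $K\ge3$
users, lattice codes can align the interferers and do better when the SNR or
the cross gain is large \cite{Sridharan,OEN}. These results do not say whether
the two-user theorem survives at low SNR, or for cross gains near one.

In this paper we answer both questions in the negative. Our scheme is related to
an observation of Mari\'c, Goldsmith, Kramer and Shamai \cite[Lemma~1]{MGKS}
for the cognitive radio channel. Interference that comes from a codebook can
be decoded, and it then costs only the rate of that codebook. We design the
codes so that this rate is smaller than under joint decoding, while the
received signal keeps its full Gaussian entropy.

The ingredients of the scheme are known. The inner code is the sparse
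superposition code of Joseph and Barron \cite{JB}. Giving all users one
codebook, so that the receiver learns an unordered list, is Polyanskiy's idea
for unsourced random access \cite{Polyanskiy}. Fengler, Jung and Caire
\cite{FJC} combined the two for that problem. The linear outer code follows
\cite{KM,NG07}. Our contribution is to show that the entropy of the discarded
order can be turned into rate, for any fixed number of users and any SNR. This
requires a decoding estimate that holds at capacity itself, with a loss much
smaller than one bit per section.

Section~\ref{sec:overview} explains the scheme and states that estimate.
Section~\ref{sec:model} defines the channels, Section~\ref{sec:rates} gives the
results, and Section~\ref{sec:compare} compares them with known bounds. We
decide when joint decoding is optimal. We do not determine the capacity in the
cases where it is not.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
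\section{Overview of the Encoding Strategy}\label{sec:overview}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Suppose a signal $X$ is received together with interference $S$ from a codebook
of rate $R_s$. The superposition branch of \cite[Lemma~1]{MGKS} decodes both
and achieves
\begin{equation}\label{eq:branch}
\min\{I(X;Y|S),\ I(X,S;Y)-R_s\}.
\end{equation}
Our rates resemble \eqref{eq:branch}: we keep $I(X,S;Y)$ at its Gaussian
value and make $R_s$ small. In an interference channel, $S$ is the sum of the
unwanted codewords. In the computation problem, the role of $S$ is played by
whatever remains unknown about the noiseless channel output once the sum of the
messages is given.

\subsection{Summary of Techniques and Special Cases}
Three schemes for computation have rates of the form $R=C(KP)-R_s$.
\begin{enumerate}
\item Independent random codes: the noiseless output determines all $K$
messages, so $R_s=(K-1)R$. This is joint decoding.
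\item Lattice codes: the output determines the sum and a carry, and
$R_s=\frac12\log K$. This cost does not shrink with the SNR.
\item A shared dictionary: a random matrix with $n$ rows has $L$ sections of
$B$ columns. Each user sends the sum of one column from each section. The
output shows which columns were used, but not who used them. Hence
$R_s\approx(K-1)R-(L/n)\log K!$.
\end{enumerate}
The third cost is always below the first. The saving is of order $1/\log B$. A
finite $B$ also leaves some sections wrongly decoded, and a linear outer code
must correct them. The scheme gains if that loss is $o(1/\log B)$ when the
inner code is loaded all the way to capacity. We show next that the loss decays
as a power of $B$.

\subsection{Rate Improvement due to a Shared Dictionary}
Let $K\ge2$ and let $b_1,\dots,b_K$ be nonzero received amplitudes. For
$J\subseteq\{1,\dots,K\}$ put $s_J=\sum_{k\in J}b_k^2$, and let $s$ be the full
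sum. Let $b=\max_k|b_k|$. Let $\Gamma$ be the number of permutations that leave
$(b_1,\dots,b_K)$ unchanged. Let $\delta$ be the smallest distance between two
unequal amplitudes, with $\delta=\infty$ if all are equal. Define
\begin{align}
\kappa_0&=\min_{0<|J|<K}\Big[C(s_J)-\frac{|J|}{K}C(s)\Big],\label{eq:kappa0}\\
\kappa&=\min\Big\{\kappa_0,\ \frac{K\delta^2}{2+8s}\Big\}.\label{eq:kappa}
\end{align}
The condition $\kappa>0$ says that, for joint decoding at equal rates, only the
sum-rate constraint is active.

Split the coordinates of $\mathbb{R}^{LB}$ into $L$ sections of length
$B\ge K$. Let $\Xc$ be the set of vectors in which every section has exactly
$K$ nonzero entries, equal to $b_1/\sqrt L,\dots,b_K/\sqrt L$ in some order.
Consider
\begin{equation}\label{eq:inner}
Y=Ax+Z,
\end{equation}
where $x$ is uniform on $\Xc$, the $n\times LB$ matrix $A$ and the vector $Z$
have i.i.d.\ $\Nc(0,1)$ entries, and $x,A,Z$ are independent.

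\begin{lemma}\label{lem:main}
Assume $\kappa>0$, and set
\begin{equation}\label{eq:mu}
\mu=\frac{K\,C(s)}{\log(B^K/\Gamma)},\qquad M=1+\frac{16Kb^2}{\kappa}.
\end{equation}
Fix $B$ so large that $32Kb^2\mu\log(eK\,K!)\le1$, and let
$L=\lfloor n\mu/K\rfloor$. Then
\begin{equation}\label{eq:lemma}
\limsup_{n\to\infty}\frac1nH(x|Y,A)\le K\,K!\,M\mu\,e^{-\kappa/(2M\mu)}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\begin{remark}
The choice of $L$ gives $(L/n)\log(B^K/\Gamma)\to C(s)$, so there is no
back-off from capacity. Each user then carries
\begin{equation}\label{eq:load}
\lim_{n\to\infty}\frac Ln\log B=\frac{C(s)}{K}+\frac{\mu\log\Gamma}{K^2}
\end{equation}
nats per channel use. The gain in \eqref{eq:load} is linear in $\mu$, while the
loss in \eqref{eq:lemma} is exponentially small in $1/\mu$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Channel Model}\label{sec:model}
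%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
There are $K$ encoders with independent, uniformly distributed messages
$W_1,\dots,W_K$. Encoder $k$ maps $W_k$ to a real codeword $X_k$ whose energy
per channel use is at most $P$. All noises are i.i.d.\ $\Nc(0,1)$. A rate $R$
is achievable if there are codes, with block length tending to infinity, in
which every message has rate at least $R$ and the average error probability
tends to zero.

In the \emph{computation channel} one receiver observes
\begin{equation}
Y=X_1+\dots+X_K+Z.
\end{equation}
The messages lie in a finite abelian group chosen with the code, and the
receiver must output $W_1+\dots+W_K$. The supremum of achievable rates is
denoted by $C_K(P)$.

In the \emph{symmetric interference channel} receiver $k$ observes
\begin{equation}
Y_k=X_k+g\sum_{i\ne k}X_i+Z_k
\end{equation}
and must output $W_k$. The supremum of achievable rates is denoted by
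$C_K^{\rm IC}(P,g)$. By symmetry and time-sharing, the sum capacity is $K$
times this number. The interference is called strong if $|g|\ge1$.

Both capacities are at most $C(P)$, as one sees by giving the receiver all
messages but one. Both are concave in $P$ by time-sharing, where for
computation one takes the product of the two groups. They are therefore
continuous for $P>0$.

The concave envelope of the joint decoding and lattice rates is, with
$\sigma=1+KP$,
\begin{equation}\label{eq:ts}
\Rts(P)=\begin{cases}
\frac1{2K}\log\sigma, & \sigma\le e,\\[2pt]
\frac{\sigma}{2Ke}, & e\le\sigma\le Ke,\\[2pt]
\frac12\log\frac{\sigma}{K}, & \sigma\ge Ke.
\end{cases}
\end{equation}
The middle piece is the common tangent of the two outer ones. It touches them
at $P_1=(e-1)/K$ and $P_2=e-1/K$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Achievable Rates}\label{sec:rates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
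\begin{theorem}[computation]\label{thm:comp}
For every $K\ge2$ and every $P>0$,
\begin{equation}
C_K(P)>\frac1K\,C(KP).
\end{equation}
Moreover, there is a constant $c>0$ such that, for all sufficiently small $P$,
\begin{equation}\label{eq:lowsnr}
C_2(P)\ge\frac14\log(1+2P)+\frac{c\,P^3}{\log(1/P)}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\begin{remark}
The group in the proof is a vector space over any prescribed prime field. The
theorem therefore holds for the bitwise exclusive-or of binary messages.
\end{remark}

\begin{corollary}\label{cor:ts}
For every $K\ge2$ there is an $\epsilon>0$ such that $C_K(P)>\Rts(P)$ for all
$0<P<e-1/K+\epsilon$.
\end{corollary}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

Thus the time-sharing curve falls short of capacity on its first two pieces,
and on an initial part of the lattice piece as well.

\begin{remark}
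In the two-way relay channel with uplink SNR $P$ and downlink SNR $P_R$, the
relay can decode the sum and broadcast it \cite{Wilson}. The exchange capacity
thus equals the downlink bound $C(P_R)$ whenever $C(P_R)\le C_2(P)$. For every
$P\le e-\frac12$, Corollary~\ref{cor:ts} extends this conclusion to values of
$C(P_R)$ above $\Rts(P)$.
\end{remark}

For the interference channel with $|g|\ge1$, joint decoding achieves
\begin{equation}\label{eq:jd}
\Rjd=\min\Big\{C(P),\ \frac1K\,C\big(P+(K-1)g^2P\big)\Big\}.
\end{equation}
For $K=2$ this is the capacity \cite{Sato,HK}. The next result settles the
question for all other $K$.

\begin{theorem}[strong interference]\label{thm:ic}
Let $K\ge3$, $P>0$ and $|g|\ge1$. Then $C_K^{\rm IC}(P,g)=\Rjd$ if and only if
$g=1$ or $\Rjd=C(P)$.
\end{theorem}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\begin{remark}
In the first exception all receivers see the same channel. In the second, the
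interference causes no loss. The gain in all other cases comes from the
$\Gamma=(K-1)!$ orderings of the interferers. For $K=2$ there is only one
ordering, in agreement with \cite{Sato,HK}.
\end{remark}

\subsection{An Achievable Rate with Many Users}
The number of orderings grows quickly with $K$. If the total power is held
fixed, the gain becomes a constant factor.

\begin{theorem}[many users]\label{thm:many}
For $0<s\le8$,
\begin{equation}\label{eq:many}
\liminf_{K\to\infty}K\,C_K(s/K)\ge\frac{\big(s+\log(1+s)\big)^2}{8s}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with Known Bounds}\label{sec:compare}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For two users, \eqref{eq:lowsnr} and the outer bound $C(P)$ give, for small
$P$,
\begin{equation}\label{eq:bracket}
\frac{c\,P^3}{\log(1/P)}\le C_2(P)-\frac14\log(1+2P)\le\frac{P^2}{4}.
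\end{equation}
We have not optimized $c$, and the value produced by the proof is very small.
For few users the content of Theorems~\ref{thm:comp} and~\ref{thm:ic} is the
strict inequality.

For many users the improvement is visible. By \eqref{eq:ts}, $K\Rts(s/K)$ tends
to $C(s)$ for $s\le e-1$ and to $(1+s)/(2e)$ for $s\ge e-1$.
Table~\ref{tab:many} compares this limit with \eqref{eq:many}.

\begin{table}[t]
\centering
\caption{$K$ times the computation rate, in nats, as $K\to\infty$ with $KP=s$.}
\label{tab:many}
\begin{tabular}{|c|c|c|c|}
\hline
$s$ & Time-sharing \eqref{eq:ts} & Theorem~\ref{thm:many} & Gain\\\hline
1 & 0.3466 & 0.3583 & 3.4\%\\
2 & 0.5518 & 0.6001 & 8.7\%\\
3 & 0.7358 & 0.8016 & 9.0\%\\
4 & 0.9197 & 0.9833 & 6.9\%\\
5 & 1.1036 & 1.1532 & 4.5\%\\\hline
\end{tabular}
\end{table}

For $s>3$ one can time-share between our scheme at power $3/K$ and a lattice
code at power $e$, using the latter for a fraction $(s-3)/(Ke-3)$ of the time.
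In the limit this adds $(s-3)/(2e)$ to the entry for $s=3$. The old limit is
therefore exceeded by more than $0.065$ nats for every $s\ge3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and Future Work}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Joint decoding never achieves the computation capacity of the Gaussian
multiple-access channel. With three or more users, it achieves the capacity of
the symmetric strong interference channel only in two trivial cases. The reason
is the same in both settings. The superposed codewords form a codebook whose
rate can be lowered by a shared dictionary, at almost no cost in output
entropy. Unlike the lattice gain, this gain has no SNR threshold.

The capacities themselves remain open. A first step would be to close the gap
in \eqref{eq:bracket}. We expect the exponent $3$ to be correct, but we have no
converse that shows it. It would also be useful to know whether the gain can be
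obtained with an efficient decoder.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix A: Proof of Theorems~\ref{thm:comp} and~\ref{thm:ic}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf Code construction:} Fix $n$, $L$ and a prime power $B\ge K^2$. The code
uses $N$ blocks of $n$ channel uses.
\begin{itemize}
\item For each block, draw an independent $n\times LB$ matrix $A$ with i.i.d.\
$\Nc(0,1)$ entries. Index its columns as $a_{\ell,v}$, with $1\le\ell\le L$ and
$v\in\F_B$.
\item Let the message set be a vector space over $\F_B$, and draw a uniformly
random linear map $G$ from it to $\F_B^{LN}$.
\item Draw independent uniform dithers $D_1,\dots,D_K\in\F_B^{LN}$.
\end{itemize}

{\bf Encoders:} Encoder $k$ forms $G(W_k)+D_k$ and cuts it into $N$ words. For
a block with word $V_k\in\F_B^L$ it sends
\begin{equation}
X_k=\sqrt{P/L}\ \sum_{\ell=1}^L a_{\ell,V_{k,\ell}}.
\end{equation}

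{\bf Decoders:} In the computation channel, let $F=\sum_kV_k$. The decoder uses
$G$, the dictionaries and $\sum_kD_k$. In the interference channel, let $F=V_k$
at receiver $k$. That decoder uses $G$, the dictionaries and $D_k$.

Average over the part of the dithers that the decoder does not use. The blocks
then form a memoryless channel from $F$ to $(Y,A)$, with the law induced by
independent uniform $V_1,\dots,V_K$. The sequence of inputs $F$ is a codeword
of a random linear coset code, indexed by the desired sum or message. The
decoder applies maximum likelihood decoding to this code.

{\bf Analysis:} The coset code has uniform, pairwise independent codewords. It
therefore achieves every rate below $I(F;Y,A)=L\log B-H(F|Y,A)$ per block as
$N\to\infty$ \cite[Sec.~6.2]{Gallager}.

Over the ensemble, the symbols sent by each encoder are i.i.d.\ $\Nc(0,P)$. For
any $\gamma>0$, an encoder can send zero whenever its codeword has power above
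$P+\gamma$, and this changes the error probability by $o(1)$. Some realization
of the ensemble does as well as the average. By continuity of capacity in $P$
we may let $\gamma\to0$.

It remains to bound $H(F|Y,A)$. The received amplitudes are
$(\sqrt P,\dots,\sqrt P)$ for computation and
$(\sqrt P,g\sqrt P,\dots,g\sqrt P)$ for the interference channel, where we
assume $g\ne1$. Say that a section has a \emph{collision} if two users choose
the same column in it. This has probability at most $p=K^2/(2B)\le\frac12$. Let
$Q$ list the sections with a collision, together with their $K$ symbols. With
$h$ the binary entropy function,
\begin{equation}
H(Q)\le L\epsilon_B,\qquad \epsilon_B=h(p)+pK\log B.
\end{equation}

Given $Q$, the listed sections can be subtracted from $Y$. What remains is the
model \eqref{eq:inner} with a random set of sections revealed and subtracted.
Revealing sections cannot increase the conditional entropy. In a section
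without a collision, the entries of $x$ determine the set of chosen symbols,
and hence their sum. If $g\ne1$, they also determine the symbol of the desired
user. Thus
\[
H(F|Y,A)\le L\epsilon_B+H(x|Y,A),
\]
where the last term refers to \eqref{eq:inner}. In both channels the capacity
is therefore at least
\begin{equation}\label{eq:rate}
\frac Ln(\log B-\epsilon_B)-\frac1nH(x|Y,A).
\end{equation}
If $\kappa>0$ and $B$ is large, Lemma~\ref{lem:main} and \eqref{eq:load} show
that the capacity is at least
\begin{equation}\label{eq:final}
\frac{C(s)}K+\mu\Big[\frac{\log\Gamma}{K^2}
-K\,K!\,M\,e^{-\kappa/(2M\mu)}-\frac{\epsilon_B}{K}\Big].
\end{equation}
As $B\to\infty$, both $\mu$ and $\epsilon_B$ tend to zero. The bracket is then
positive whenever $\Gamma\ge2$.

{\it Theorem~\ref{thm:comp}.} Here $s=KP$ and $\Gamma=K!$, and
$\kappa=\kappa_0>0$ by strict concavity of $C$. This proves the strict
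inequality.

Now let $K=2$ and $P\to0$. Then $\kappa\sim P^2/4$ and $M\sim128/P$. Choose $B$
so that
\[
\mu\sim\frac{P^3}{2048\log(1/P)}.
\]
This is possible among the powers of any fixed prime, because it requires
$\log B\sim P/\mu\to\infty$. The hypothesis of Lemma~\ref{lem:main} holds for
small $P$. We have $\kappa/(2M\mu)\sim2\log(1/P)$, so
$Me^{-\kappa/(2M\mu)}\to0$, and also $\epsilon_B\to0$. The bracket in
\eqref{eq:final} tends to $\frac14\log2$, which gives \eqref{eq:lowsnr}.

{\it Theorem~\ref{thm:ic}.} Here $s=P+(K-1)g^2P$. Since $|g|\ge1$, a set of $j$
users has received power at least $P+(j-1)g^2P$. For every $R$, the function
\[
\psi_R(j)=C\big(P+(j-1)g^2P\big)-jR
\]
is concave on $[1,K]$. For $R=\Rjd$ it is nonnegative at both ends. All the
multiple-access constraints therefore hold, and $\Rjd$ is achievable.

If $\Rjd=C(P)$, it meets the outer bound. If $g=1$, every receiver has the same
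output law and can decode all messages, so $KR\le C(KP)$ and $\Rjd$ is again
optimal.

In the remaining case, $g\ne1$ and $\Rjd=C(s)/K<C(P)$. Then $\psi_{\Rjd}$ is
positive at $j=1$ and zero at $j=K$. By concavity it is positive for
$1\le j<K$, so $\kappa_0>0$. Also $\delta=|g-1|\sqrt P>0$ and
$\Gamma=(K-1)!\ge2$. Hence \eqref{eq:final} exceeds $\Rjd$ for large $B$.
\hfill$\blacksquare$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix B: Proof of Lemma~\ref{lem:main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $m=KL\le n\mu$ and $\Lambda=eK\,K!$. Put $\phi(d)=d\log(\Lambda/d)$, with
$\phi(0)=0$. Fix a small $\gamma>0$. We write $o_\gamma(1)$ for terms that tend
to zero, uniformly in the vectors below, when $n\to\infty$ and then
$\gamma\to0$.

{\bf Decoder:} Form the list
\[
\Lc=\{x'\in\Xc:\ \|Y-Ax'\|^2\le n(1+\gamma)\}.
\]
It contains $x$ with probability tending to one. Since $\log|\Xc|=O(n)$, Fano's
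inequality for lists reduces the lemma to a bound on $\frac1n\log|\Lc|$ that
holds with probability tending to one.

{\bf Analysis:} Fix $x$, and note that $\|x\|^2=s$. For $x'\in\Xc$, call the
restriction $u$ of $x'$ to the support of $x$ its \emph{trace}. Among the $m$
positions of that support, let $j$ be the number where $u=0$, and let $z$ be
the number where $u$ is nonzero and differs from $x$. Define
\[
d=\frac{\min\{j+z,\ m-j\}}{m},\qquad v=\|x-u\|^2 .
\]
Thus $dm$ is the Hamming distance from $u$ to the set $\{0,x\}$.

{\it 1) Counting.} The number of traces with a given $d$ is at most
\begin{equation}\label{eq:traces}
2\binom{m}{dm}K^{dm}\le2\,(eK/d)^{dm}.
\end{equation}
Let $N_u$ be the number of $x'$ with trace $u$. Suppose $u$ has $j_\ell$ zeros
among the support positions of section $\ell$. The missing amplitudes are then
determined, and only their positions remain to be chosen. There is one choice
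if $j_\ell=0$, and there are at most $B^K/\Gamma$ if $j_\ell=K$. Otherwise there
are at most $B^{j_\ell}\le K!\,(B^K/\Gamma)^{j_\ell/K}$. At most
$\min\{j,m-j\}\le dm$ sections are of the last kind. Since
$L\log(B^K/\Gamma)\le nC(s)$,
\begin{equation}\label{eq:Nu}
\frac1n\log N_u\le\frac jm\,C(s)+\mu d\log K!.
\end{equation}

{\it 2) Slack.} We claim that
\begin{equation}\label{eq:slack}
C(v)\ge\frac jm\,C(s)+\kappa d.
\end{equation}
Label the support positions of $x$ in each section by $1,\dots,K$, so that
position $k$ carries $b_k/\sqrt L$. Let $\alpha_k$ be the fraction of sections
in which $u$ vanishes at position $k$. The mean of the $\alpha_k$ is
$\alpha=j/m$. With $v_0=\sum_k\alpha_kb_k^2$ we have $v\ge v_0+z\delta^2/L$,
where the last term is absent if $\delta=\infty$.

Let $J$ contain each $k$ independently with probability $\alpha_k$. By Jensen's
inequality, \eqref{eq:kappa0} and the arithmetic-geometric mean inequality,
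\begin{align*}
C(v_0)-\alpha C(s)&\ge\E\Big[C(s_J)-\frac{|J|}KC(s)\Big]\\
&\ge\kappa_0\Big[1-\prod_k\alpha_k-\prod_k(1-\alpha_k)\Big]\\
&\ge\kappa_0\big[1-\alpha^K-(1-\alpha)^K\big]\\
&\ge2\kappa_0\,\alpha(1-\alpha)\ \ge\ \kappa_0\min\{\alpha,1-\alpha\}.
\end{align*}
Since $\|u\|^2\le s$, we have $v\le4s$. Concavity then gives
\[
C(v)-C(v_0)\ge\frac{v-v_0}{2+8s}\ge\frac zm\cdot\frac{K\delta^2}{2+8s}.
\]
Adding the two bounds proves \eqref{eq:slack}, because
$\min\{j,m-j\}+z\ge dm$.

{\it 3) Residuals.} Write $u=\beta x+u_\perp$ with $u_\perp$ orthogonal to $x$,
and let $w=\|u_\perp\|^2$. Then $v=(1-\beta)^2s+w$, and
\begin{equation}\label{eq:w}
w\le\min\{\|u\|^2,\|x-u\|^2\}\le dm\,\frac{4b^2}{L}=4Kb^2d.
\end{equation}
The fact that $w$ is small near both $u=x$ and $u=0$ is what lets us work at
capacity. We have
\[
Y-Au=y_0-Au_\perp,\qquad y_0=Z+(1-\beta)Ax,
\]
where $Au_\perp\sim\Nc(0,wI)$ is independent of $(Z,Ax)$.

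With probability tending to one, the Gram matrix of the pair
$(Z,Ax/\sqrt s)$ is at least $n(1-\gamma)I$. Condition on such a pair. Then,
for all $u$ at once,
\[
\|y_0\|^2\ge n(1-\gamma)\big(1+(1-\beta)^2s\big).
\]
The norm $\|Y-Au\|$ is now a $\sqrt w$-Lipschitz function of a standard
Gaussian vector. Such a function has variance at most $w$, and it falls below
its mean by more than $\sqrt{2wt}$ with probability at most $e^{-t}$
\cite[Thms.~3.20 and~5.6]{BLM}. For $n\ge1/\gamma$, the square of its mean is
therefore at least
\[
\|y_0\|^2+(n-1)w\ge n(1-\gamma)(1+v).
\]
Take $t=n\mu\phi(d)+n\gamma$ and sum over all traces using \eqref{eq:traces}.
Except with probability $2(m+1)e^{-n\gamma}$, every trace satisfies
\[
\frac{\|Y-Au\|}{\sqrt n}\ge\sqrt{1+v}\,\big(1-\xi-o_\gamma(1)\big),
\]
where $\xi=\sqrt{8Kb^2\mu\,d\,\phi(d)}$. Since $d\,\phi(d)\le\log\Lambda$ on
$[0,1]$, the hypothesis on $B$ gives $\xi\le\frac12$. Hence
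$\log(1-\xi)\ge-2\xi$, and
\begin{equation}\label{eq:resid}
\log\frac{\|Y-Au\|}{\sqrt n}\ge C(v)-2\xi-o_\gamma(1).
\end{equation}

{\it 4) List size.} Let $y\ne0$ and $U\sim\Nc(0,\tau I_n)$ with $\tau\ge0$. For
$r>0$, put $\lambda=n/r^2$ and $q=1+\lambda\tau$. The Chernoff bound gives
\begin{align}
\Pr[\|y-U\|\le r]&\le e^{n/2}q^{-n/2}
\exp\Big(-\frac{n\|y\|^2}{2qr^2}\Big)\nonumber\\
&\le\big(r/\|y\|\big)^n,\label{eq:cap}
\end{align}
where the second step maximizes over $q>0$.

Condition on $Z$ and on the columns of $A$ in the support of $x$, and assume
that \eqref{eq:resid} holds for all traces. For $x'$ with trace $u$, the vector
$A(x'-u)$ involves only the other columns. So \eqref{eq:cap} applies with
$y=Y-Au$ and $r^2=n(1+\gamma)$. Combine it with
\eqref{eq:traces}--\eqref{eq:slack} and \eqref{eq:resid}. The conditional mean
of $|\Lc|$ then satisfies
\[
\frac1n\log\E|\Lc|\le\max_{0\le d\le1}
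\big[\mu\phi(d)-\kappa d+2\xi\big]+o_\gamma(1).
\]
By the arithmetic-geometric mean inequality,
\[
2\xi\le\frac{\kappa d}2+\frac{16Kb^2}{\kappa}\,\mu\phi(d).
\]
The maximum is therefore at most
\[
\sup_{d>0}\Big[M\mu\,d\log\frac\Lambda d-\frac{\kappa d}2\Big]
=\frac{\Lambda}{e}\,M\mu\,e^{-\kappa/(2M\mu)}.
\]
By Markov's inequality, $|\Lc|$ exceeds $e^{n\gamma}$ times its conditional
mean with probability at most $e^{-n\gamma}$. Letting $n\to\infty$ and then
$\gamma\to0$ proves \eqref{eq:lemma}. \hfill$\blacksquare$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix C: Proof of Corollary~\ref{cor:ts}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For $P\le P_1$ the claim is Theorem~\ref{thm:comp}. Let $y=C_K(P_1)$ and let
$f(P)=\frac12\log(1/K+P)$ be the lattice rate. By Theorem~\ref{thm:comp}, the
point $(P_1,y)$ lies strictly above the tangent to $f$ at $P_2$. Time-sharing
with $(P_2,f(P_2))$ proves the claim for $P_1<P<P_2$.

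By continuity, there is an $\epsilon>0$ such that
\[
\Delta=y-f(P)-f'(P)(P_1-P)>0
\]
for all $P\in[P_2,P_2+\epsilon)$. For such $P$, time-share between $(P_1,y)$
and $(P+t,f(P+t))$ with average power $P$. The resulting rate is
\[
f(P)+\frac{t\,\Delta}{P-P_1}+O(t^2),
\]
which exceeds $f(P)=\Rts(P)$ for small $t>0$. \hfill$\blacksquare$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix D: Proof of Theorem~\ref{thm:many}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We use the code of Appendix A with $P=s/K$, and replace Lemma~\ref{lem:main} by
a union bound of the type used in \cite{Polyanskiy}.

{\bf Parameters:} Define $\theta$ by
\[
\sqrt\theta=\frac{s-\log(1+s)}{s+\log(1+s)}.
\]
This quantity increases with $s$, and $\theta<\frac13$ for $s\le8$. The
right-hand side of \eqref{eq:many} equals both $C(s)/(1-\theta)$ and
$s/[2(1+\sqrt\theta)^2]$. Any smaller $\bar R>0$ therefore satisfies
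\begin{equation}\label{eq:two}
(1-\theta)\bar R<C(s),\qquad(1+\sqrt\theta)^2\bar R<\frac s2.
\end{equation}
Let $B$ be the smallest power of a fixed prime with $B\ge K^{1/\theta}$. Put
$L=\lfloor n\bar R/(K\log B)\rfloor$ and $m=KL$. We let $n\to\infty$ first and
then $K\to\infty$.

Since $\theta<\frac13$, we have $\epsilon_B/\log B=O(K^3/B)\to0$. The first
term of \eqref{eq:rate} is thus $\bar R/K-o(1/K)$. It suffices to prove that
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}\frac1nH(x|Y,A)=o(1/K).
\end{equation}

{\bf Analysis:} Estimate $x$ by maximum likelihood, and suppose that the
estimate misses exactly $k=\alpha m$ of the true columns. There are
$\binom mk\le(e/\alpha)^k$ choices for the missed set. Suppose it has $k_\ell$
columns in section $\ell$. By the multinomial theorem, the number of possible
replacement sets is at most
\[
\prod_\ell\frac{B^{k_\ell}}{k_\ell!}\le\frac{(BL)^k}{k!}
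\le\Big(\frac{eB}{\alpha K}\Big)^k.
\]

Subtract the columns that are not missed. The missed columns and each
replacement set then give codewords with i.i.d.\ $\Nc(0,\alpha s)$ entries.
Each competing codeword is independent of the true one and of the noise.
Gallager's bound \cite[Secs.~5.6 and~7.4]{Gallager} states that, with $N'$ such
competitors and any $\rho\in[0,1]$, the error probability is at most
\[
(N')^\rho\exp\Big\{-n\rho\,C\Big(\frac{\alpha s}{1+\rho}\Big)\Big\}.
\]
Hence exactly $k$ columns are missed with probability at most
$e^{-n\alpha E(\alpha,\rho)}$, where
\begin{align*}
E(\alpha,\rho)={}&\frac\rho\alpha\,C\Big(\frac{\alpha s}{1+\rho}\Big)\\
&-\frac{\bar R}{\log B}\Big[\log\frac e\alpha
+\rho\log\frac{eB}{\alpha K}\Big].
\end{align*}
Note that $C(\alpha t)/\alpha$ decreases in $\alpha$ and tends to $t/2$ as
$\alpha\to0$.

By the second condition in \eqref{eq:two}, there are $\eta,\alpha_1\in(0,1)$,
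independent of $K$, such that
\[
\frac{\sqrt\theta}{\alpha_1}\,C\Big(\frac{\alpha_1s}{1+\sqrt\theta}\Big)
>\bar R\big[(1+\eta)\theta+\sqrt\theta\,(1+\eta\theta)\big].
\]
Let $\alpha_0=K^{-1-\eta}$. For $\alpha\ge\alpha_0$,
\begin{align*}
\log\frac e\alpha&\le1+(1+\eta)\theta\log B,\\
\log\frac{eB}{\alpha K}&\le1+(1+\eta\theta)\log B.
\end{align*}
So, for large $K$, the exponent $E(\alpha,\sqrt\theta)$ is bounded below by a
positive constant on $[\alpha_0,\alpha_1]$.

By the first condition in \eqref{eq:two}, there is a $\rho\in(0,1)$ with
$C(s/(1+\rho))>(1-\theta)\bar R$. Uniformly on $[\alpha_1,1]$, as $K\to\infty$,
\[
E(\alpha,\rho)\ge\rho\Big[C\Big(\frac s{1+\rho}\Big)-(1-\theta)\bar R\Big]-o(1),
\]
which is also positive.

For every large $K$, the estimate therefore misses fewer than $\alpha_0m$
columns with probability tending to one as $n\to\infty$. At most
$(m+1)(eB/\alpha_0)^{\alpha_0m}$ elements of $\Xc$ are that close to the
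estimate. Fano's inequality for lists gives
\[
\limsup_{n\to\infty}\frac1nH(x|Y,A)
\le\frac{\bar R\,\alpha_0}{\log B}\log\frac{eB}{\alpha_0}=O(K^{-1-\eta}).
\]
This proves \eqref{eq:goal}, and hence the theorem. \hfill$\blacksquare$

\end{document}
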